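\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Lyapunov functional for the locally damped cubic defocusing Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le Balc'h and Martin proved that a linear damping acting near the faces of the fundamental cube of $\T^d$, $d\le3$, makes the energy of the cubic defocusing Schr\"odinger equation decay exponentially, with constants independent of the initial data. Their proof rests on a nonlinear Carleman estimate. We give an elementary proof of the same theorem. Adding a weighted momentum and a multiple of the mass to the energy produces an equivalent functional $L$ that satisfies $L'\le-\gamma L$ at every time. The verification uses only integration by parts and the Cauchy--Schwarz inequality, and the constants are explicit. We also include a short construction of the solutions, which does not use Bourgain spaces.
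\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Stabilization of Schr\"odinger equations on the torus}

Let $d\in\{1,2,3\}$ and $\T^d=(\R/2\pi\Z)^d$. Given a smooth damping coefficient $a\ge0$, consider
\begin{equation}\label{eq:nls}
\left\{
\begin{array}{ll}
i\partial_tu=-\Delta u+|u|^2u-ia(x)u&\text{in }(0,+\infty)\times\T^d,\\
u(0,\cdot)=u_0&\text{in }\T^d.
\end{array}
\right.
\end{equation}
Integrals without a specified domain are over $\T^d$. The mass, the Hamiltonian and the total energy are
\[
M(u)=\int|u|^2,\qquad H(u)=\frac12\int|\nabla u|^2+\frac14\int|u|^4,\qquad E(u)=\frac12M(u)+H(u).
\]
All three are conserved when $a=0$. The damping makes $M$ nonincreasing, but the derivative of $H$ contains a term with no sign.

The linear theory is well understood. The Schr\"odinger equation is controllable under the geometric control condition \cite{Leb92}, and on the torus from any nonempty open set, see \cite{AM14}. For the nonlinear equation, a stabilization result is called \emph{local} if it concerns small data, \emph{semiglobal} if its constants depend on a bound for the data, and \emph{global} if the same constants serve for all data. Local stabilization on the circle is proved in \cite{RZ09}. Semiglobal results, for various dampings, were obtained by propagation of compactness and unique continuation in \cite{DGL06,Lau10a,Lau10b}.

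Global stabilization of \eqref{eq:nls} is due to Le Balc'h and Martin \cite{LM25}. They solve the equation in Bourgain spaces, prove a Carleman estimate whose conjugated operator contains the cubic term, deduce an observability inequality, and convert it into a contraction of the energy over a fixed time interval. Carleman estimates also underlie the decay estimate on the circle used in the recent works \cite{CXZZ25,CXZ26} on randomly forced equations.

\subsection{Main result}

Let $\varepsilon\in(0,2\pi)$ and set
\[
I_\varepsilon=\big((0,\varepsilon)\cup(2\pi-\varepsilon,2\pi)\big)+2\pi\Z,\qquad
\omega_0=\{x\in\T^d\ ;\ x_k\in I_\varepsilon\text{ for some }k\}.
\]
We work in the setting of \cite{LM25}: for some $a_0>0$,
\begin{equation}\label{eq:a}
a\in C^\infty(\T^d),\qquad a\ge0\ \text{ in }\T^d,\qquad a\ge a_0\ \text{ in }\omega_0.
\end{equation}
(The sign condition is implicit in the statement of \cite{LM25} and is used in its proof.) We give a new proof of their main theorem.

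\begin{theorem}\label{thm:main}
Let $d\in\{1,2,3\}$ and assume \eqref{eq:a}. There are $C,\gamma>0$ such that, for every $u_0\in H^1(\T^d)$, the solution $u$ of \eqref{eq:nls} is global, belongs to $C([0,+\infty);H^1(\T^d))$, and satisfies
\begin{equation}\label{eq:decay}
E(u(t))\le Ce^{-\gamma t}E(u_0)\qquad\forall t\ge0.
\end{equation}
\end{theorem}

The notion of solution is specified in Section \ref{sec:local}, where we check that it agrees with that of \cite{LM25}. Values of $C$ and $\gamma$ are given in Section \ref{sec:proof}.

\medskip
\textbf{Comments.} Choose a bump function $\chi$ on $\T$ with $\chi(x_k)\le a(x)$ for every $k$. Let $\mu>0$ be its mean and let $\phi$ be a periodic primitive of $\chi-\mu$. Our functional is
\begin{equation}\label{eq:L}
L=H+V+KM,\qquad V(u)=\frac12\sum_{k=1}^d\int\phi(x_k)\Im(\bar u\,\partial_ku),
\end{equation}
with $K$ a large constant. The derivative of $H$ contains $-a|\partial_ku|^2$ and that of $V$ contains $(\chi(x_k)-\mu)|\partial_ku|^2$. Their sum is at most $-\mu|\partial_ku|^2$ \emph{on the whole torus}, and the quartic terms behave in the same way. What remains is pointwise $O(\sqrt a\,|u||\nabla u|)$, so it is absorbed with the help of the dissipation of mass. A Poincar\'e inequality then recovers the full mass. No Carleman estimate, observability inequality or unique continuation is needed.

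Perturbing an energy by a multiplier term is a classical idea, used for the linear Schr\"odinger equation by Machtyngier and Zuazua \cite{MZ94}. The closest functional we know of is the ``energy modified by virial'' of Lafontaine and Shakarov \cite{LS26}, which yields $H^1$ bounds and local energy decay for a nonlinearly damped equation on $\R^3$. Morawetz multipliers were used to obtain decay rates independent of the data by Aloui, Ibrahim and Nakanishi \cite{AIN11} for Klein--Gordon equations, and by Ning \cite{Nin19} for Schr\"odinger equations on exterior domains. The contribution of this note is to show that a functional of this kind proves Theorem \ref{thm:main} directly.

The Cauchy theory is not new, and is included to make the proof complete. We use the fixed point argument of Burq, G\'erard and Tzvetkov \cite{BGT04} in $L^p_tL^\infty_x$; see also \cite[Appendix A]{LLS26} for similar spaces in dimension three. The Strichartz estimate it requires follows from \cite{BD15} and Bernstein's inequality, but it is far from sharp, and we derive it from Weyl's inequality in the manner of Bourgain \cite{Bou93}.

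\subsection{Organization of the paper}

Section \ref{sec:wp} contains the identities for smooth solutions and the local Cauchy theory. Section \ref{sec:lyap} proves the Lyapunov estimate, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. A reader who takes well-posedness for granted needs only Proposition \ref{prop:id} and Section \ref{sec:lyap}.

\section{Identities and well-posedness}\label{sec:wp}

\subsection{Three identities for smooth solutions}

The following are the usual mass, energy and virial identities.

\begin{proposition}\label{prop:id}
Let $\phi\in C^\infty(\T;\R)$, let $V$ be as in \eqref{eq:L}, and write $\phi_k=\phi(x_k)$, $\phi_k'=\phi'(x_k)$, $\phi_k''=\phi''(x_k)$. Every smooth solution of \eqref{eq:nls} satisfies
\begin{align}
\frac{d}{dt}M(u)&=-2\int a|u|^2,\label{eq:dM}\\
\frac{d}{dt}H(u)&=-\int a\big(|\nabla u|^2+|u|^4\big)-\int\nabla a\cdot\Re(\bar u\nabla u),\label{eq:dH}\\
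\frac{d}{dt}V(u)&=\sum_{k=1}^d\int\Big[\phi_k'\Big(|\partial_ku|^2+\frac14|u|^4\Big)+\frac12\phi_k''\Re(\bar u\,\partial_ku)-a\phi_k\Im(\bar u\,\partial_ku)\Big].\label{eq:dV}
\end{align}
\end{proposition}

\begin{proof}
Put $w=-\Delta u+|u|^2u$, so that $\partial_tu=-iw-au$. Since $\int\bar uw$ is real, we get \eqref{eq:dM}. Next,
\[
\frac{d}{dt}H(u)=\Re\int\bar w\,\partial_tu=-\Re\int au\bar w,
\]
and an integration by parts gives \eqref{eq:dH}.

For \eqref{eq:dV}, fix $k$ and put $z=\phi_k\partial_ku+\frac12\phi_k'u$. Integrating by parts the term that contains $\partial_k\partial_tu$, we find
\[
\frac{d}{dt}\,\frac12\int\phi_k\Im(\bar u\,\partial_ku)=\Im\int z\,\partial_t\bar u=\Re\int\bar wz-\int a\phi_k\Im(\bar u\,\partial_ku).
\]
The term $\Re\int\bar wz$ is the sum of
\begin{align*}
\Re\int\nabla\bar u\cdot\nabla z&=\int\Big[\phi_k'|\partial_ku|^2+\frac12\partial_k\big(\phi_k|\nabla u|^2\big)+\frac12\phi_k''\Re(\bar u\,\partial_ku)\Big],\\
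\Re\int|u|^2\bar uz&=\int\Big[\frac14\partial_k\big(\phi_k|u|^4\big)+\frac14\phi_k'|u|^4\Big].
\end{align*}
The exact derivatives integrate to zero, and we sum over $k$.
\end{proof}

\subsection{A Strichartz estimate}

We use two textbook facts \cite[Lemmas 2.1 and 2.4]{Vau97}. \emph{Dirichlet's lemma}: for all real $\alpha$ and $Q\ge1$, there is a reduced fraction $p/q$ with $1\le q\le Q$ and $|\alpha-p/q|\le1/(qQ)$. \emph{Weyl's inequality}: if $p/q$ is reduced and $|\alpha-p/q|\le q^{-2}$, then for all $\beta\in\R$, $\delta>0$ and integers $J\ge1$,
\[
\Big|\sum_{n=1}^Je^{2\pi i(\alpha n^2+\beta n)}\Big|^2\le C_\delta J^\delta\Big(\frac{J^2}{q}+J+q\Big).
\]

\begin{lemma}\label{lem:str}
For $d\le3$ and $f\in H^1(\T^d)$, we have $\norm{e^{it\Delta}f}_{L^{5/2}(0,2\pi;L^\infty)}\le C\norm{f}_{H^1}$.
\end{lemma}

\begin{proof}
By adding dummy variables we may take $d=3$. For an integer $N\ge1$, consider the even periodic function
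\[
G_N(t)=\sup_{y\in\R}\Big|\sum_{|n|\le N}e^{i(n^2t+ny)}\Big|.
\]
Given $\lambda\ge1$, apply Dirichlet's lemma with $\alpha=t/2\pi$ and $Q=\lambda N$. Each denominator $q$ occurs on a set of $t\in\T$ of measure at most $4\pi/Q$. Hence $q>N/\lambda$ outside a set of measure at most $4\pi\lambda^{-2}$. Outside that set, Weyl's inequality with $J=2N+1$ and $\delta=1/5$ gives $G_N(t)^2\le C\lambda N^{6/5}$; shifting the range of $n$ only changes $\beta$ and a unimodular factor. Thus $N^{-3/5}G_N$ is bounded in weak $L^4(\T)$, hence in $L^{15/4}(\T)$. In other words,
\[
\norm{G_N^3}_{L^{5/4}(\T)}\le CN^{9/5}.
\]

Let $\Pi_N$ be the projection on the frequencies in $[-N,N]^3$. The kernel of $e^{it\Delta}\Pi_N$ is a product of three one-dimensional sums, so it is bounded by $G_N(t)^3$. By Young's convolution inequality,
\[
\Big\|\int_0^{2\pi}e^{-it\Delta}\Pi_Ng(t)\,dt\Big\|_{L^2}^2\le\iint_{(0,2\pi)^2}G_N(t-s)^3\norm{g(t)}_{L^1}\norm{g(s)}_{L^1}\,ds\,dt\le CN^{9/5}\norm{g}_{L^{5/3}L^1}^2.
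\]
By duality, $\norm{e^{it\Delta}\Pi_Nf}_{L^{5/2}L^\infty}\le CN^{9/10}\norm{f}_{L^2}$. Apply this with $N=2^j$ to $f_0=\Pi_1f$ and to $f_j=(\Pi_{2^j}-\Pi_{2^{j-1}})f$, $j\ge1$. Since $\norm{f_j}_{L^2}\le C2^{-j}\norm{f}_{H^1}$, we can sum over $j$.
\end{proof}

\subsection{Local well-posedness in $H^1(\T^d)$}\label{sec:local}

Set $Y_T=C([0,T];H^1)\cap L^{5/2}(0,T;L^\infty)$ and $F(u)=-i|u|^2u-au$. A \emph{solution} of \eqref{eq:nls} on $[0,T]$ is a function $u\in Y_T$ such that
\begin{equation}\label{eq:duhamel}
u(t)=e^{it\Delta}u_0+\int_0^te^{i(t-s)\Delta}F(u(s))\,ds.
\end{equation}

\begin{proposition}\label{prop:lwp}
Solutions are unique. For every $R>0$ there is $T=T(R)>0$ such that each $u_0$ with $\norm{u_0}_{H^1}\le R$ gives rise to a solution $u\in Y_T$, which depends continuously on $u_0$. If moreover $u_0$ is smooth, then $u$ is smooth on $[0,T]\times\T^d$.
\end{proposition}

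\begin{proof}
Let $T\le1$. Lemma \ref{lem:str} and Minkowski's inequality give
\[
\Big\|e^{it\Delta}u_0+\int_0^te^{i(t-s)\Delta}g(s)\,ds\Big\|_{Y_T}\le C_0\big(\norm{u_0}_{H^1}+\norm{g}_{L^1(0,T;H^1)}\big).
\]
In a product of three functions, the Leibniz rule puts one factor in $H^1$ and two in $L^\infty$. H\"older's inequality in time therefore gives
\[
\norm{F(u)-F(v)}_{L^1(0,T;H^1)}\le CT^{1/5}\big(1+\norm{u}_{Y_T}^2+\norm{v}_{Y_T}^2\big)\norm{u-v}_{Y_T}.
\]
For $T=T(R)$ small, the right-hand side of \eqref{eq:duhamel} is thus a $\frac12$-contraction of the closed ball of radius $2C_0R$ in $Y_T$. Its fixed point is Lipschitz in $u_0$. The same two estimates, applied on successive short intervals, give uniqueness.

Let $u_0$ be smooth and $m\ge2$. Since $H^m$ is an algebra embedded in $L^\infty$, there is a maximal solution in $C([0,T_m);H^m)$, whose norm blows up if $T_m$ is finite. By uniqueness, it equals $u$ where both are defined. The standard product estimate $\norm{F(u)}_{H^m}\le C_m(1+\norm{u}_{L^\infty}^2)\norm{u}_{H^m}$, Gronwall's lemma and $u\in L^2(0,T;L^\infty)$ rule out blow-up in $[0,T]$. Hence $u\in C([0,T];H^m)$ for all $m$, and the equation gives smoothness in time.
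\end{proof}

The solutions of \cite{LM25} lie in a Bourgain space $X^{1,b}_T$ with $b>1/2$. This means that they are restrictions to $[0,T]$ of functions
\[
e^{it\Delta}v(t)=\frac1{2\pi}\int_\R e^{it\tau}e^{it\Delta}\hat v(\tau)\,d\tau,\qquad v\in H^b(\R;H^1).
\]
Since $\hat v\in L^1(\R;H^1)$, Lemma \ref{lem:str} shows that they belong to $Y_T$. By uniqueness, they are the solutions considered here.

\section{Lyapunov estimate for the nonlinear equation}\label{sec:lyap}

\subsection{The weight and its properties}

Fix a nonzero $\chi\in C^\infty(\T)$, supported in $I_\varepsilon$, with $0\le\chi\le a_0$. By \eqref{eq:a},
\begin{equation}\label{eq:chi}
0\le\chi(x_k)\le a(x)\qquad\forall x\in\T^d,\quad1\le k\le d.
\end{equation}
Define
\[
\mu=\frac1{2\pi}\int_0^{2\pi}\chi>0,\qquad\phi(y)=\int_0^y\chi-\mu y.
\]
Then $\phi$ is smooth and $2\pi$-periodic, and $\phi'=\chi-\mu$. Moreover $|\phi|\le2\pi\mu$, because for $y\in[0,2\pi]$ both terms defining $\phi(y)$ lie in $[0,2\pi\mu]$.

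The lower order terms of \eqref{eq:dH} and \eqref{eq:dV} add up to $\Re\int\bar u\sum_kB_k\partial_ku$, where
\[
B_k(x)=\frac12\chi'(x_k)-\partial_ka(x)+ia(x)\phi(x_k).
\]

\begin{lemma}\label{lem:weight}
There is $\kappa>0$ such that
\begin{equation}\label{eq:B}
\sum_{k=1}^d|B_k|^2\le\kappa a\quad\text{in }\T^d.
\end{equation}
Furthermore, every $u\in H^1(\T^d)$ satisfies
\begin{equation}\label{eq:poincare}
\mu E(u)\le160\Big(\mu H(u)+\int a|u|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $f\in C^2(\T)$ is nonnegative, then $0\le f(y)+f'(y)h+\frac12\norm{f''}_\infty h^2$ for all $h\in\R$. Taking the discriminant gives Glaeser's inequality $(f')^2\le2\norm{f''}_\infty f$, see \cite{Gla63}. Apply it to $\chi$, and to $a$ along coordinate lines. With \eqref{eq:chi}, this gives \eqref{eq:B} for
\[
\kappa=\sum_{k=1}^d\big(\norm{\chi''}_\infty+4\norm{\partial_k^2a}_\infty+4\pi^2\mu^2\norm{a}_\infty\big).
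\]

For \eqref{eq:poincare}, write $\mu=\chi(x_1)-\phi'(x_1)$ and integrate by parts:
\[
\mu M(u)=\int\chi(x_1)|u|^2+2\int\phi(x_1)\Re(\bar u\,\partial_1u)\le\int a|u|^2+\frac\mu2M(u)+8\pi^2\mu\int|\nabla u|^2.
\]
Thus $\frac\mu2M(u)\le\int a|u|^2+16\pi^2\mu H(u)$. Add $\mu H(u)$ to both sides and use $1+16\pi^2\le160$.
\end{proof}

\subsection{The Lyapunov estimate}

Let $L=H+V+KM$ be the functional \eqref{eq:L}, with the weight $\phi$ above, and set
\[
K=\frac12+\frac\kappa{4\mu}+3\pi^2\mu^2,\qquad\gamma=\frac\mu{640K}.
\]

\begin{proposition}\label{prop:lyap}
The functional $L$ is continuous on $H^1(\T^d)$, and
\begin{equation}\label{eq:equiv}
\frac12E\le L\le4KE.
\end{equation}
Every smooth solution of \eqref{eq:nls} satisfies
\begin{equation}\label{eq:lyap}
\frac{d}{dt}L(u)\le-\gamma L(u).
\end{equation}
\end{proposition}

\begin{proof}
Continuity follows from the embedding $H^1\subset L^4$. By the Cauchy--Schwarz inequality,
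\[
|V(u)|\le\sqrt3\,\pi\mu\norm{u}_{L^2}\norm{\nabla u}_{L^2}\le\frac12H(u)+3\pi^2\mu^2M(u).
\]
Hence $\frac12H+\frac12M\le L\le\frac32H+2KM$, which implies \eqref{eq:equiv}.

Now add \eqref{eq:dH} and \eqref{eq:dV}, using $\phi'=\chi-\mu$:
\begin{align*}
\frac{d}{dt}(H+V)(u)={}&-\mu\int\Big(|\nabla u|^2+\frac d4|u|^4\Big)+\Re\int\bar u\sum_kB_k\partial_ku\\
&-\sum_k\int\big(a-\chi(x_k)\big)|\partial_ku|^2-\int\Big(a-\frac14\sum_k\chi(x_k)\Big)|u|^4.
\end{align*}
The second line is nonpositive, by \eqref{eq:chi} and $d\le3$. By \eqref{eq:B},
\[
\Big|\int\bar u\sum_kB_k\partial_ku\Big|\le\frac\mu2\int|\nabla u|^2+\frac\kappa{2\mu}\int a|u|^2.
\]
Therefore
\[
\frac{d}{dt}(H+V)(u)\le-\mu H(u)+\frac\kappa{2\mu}\int a|u|^2.
\]
Add $K$ times \eqref{eq:dM} and note that $2K\ge1+\kappa/(2\mu)$. With \eqref{eq:poincare} and \eqref{eq:equiv}, we obtain
\[
\frac{d}{dt}L(u)\le-\mu H(u)-\int a|u|^2\le-\frac\mu{160}E(u)\le-\gamma L(u).\qedhere
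\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_0\in H^1(\T^d)$ and $R=1+2L(u_0)^{1/2}$. Since $\norm{v}_{H^1}^2\le2E(v)\le4L(v)$, every $v$ with $L(v)\le L(u_0)$ satisfies $\norm{v}_{H^1}\le R-1$. Let $T=T(R)$ be given by Proposition \ref{prop:lwp}.

Approximate $u_0$ in $H^1$ by smooth data of norm at most $R$. The corresponding solutions are smooth on $[0,T]$, satisfy \eqref{eq:lyap}, and converge to $u$ in $C([0,T];H^1)$. Integrating \eqref{eq:lyap} and passing to the limit gives
\begin{equation}\label{eq:Ldecay}
L(u(t))\le e^{-\gamma t}L(u_0)
\end{equation}
for $t\in[0,T]$. In particular $L(u(T))\le L(u_0)$, so the argument can be repeated from $u(T)$ with the same $R$ and $T$. By induction, $u$ is global, belongs to $C([0,+\infty);H^1(\T^d))$, and satisfies \eqref{eq:Ldecay} for all $t\ge0$. Finally, \eqref{eq:equiv} gives
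\[
E(u(t))\le8K\exp\Big(-\frac{\mu t}{640K}\Big)E(u_0)\qquad\forall t\ge0.
\]
This is \eqref{eq:decay}, since $\mu$ and $K$ do not depend on $u_0$.
\end{proof}

\end{document}
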